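\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\arr}{\mathbb{A}\mathbf{rr}}
\newcommand{\pc}{\mathbb{P}\mathbf{C}}
\newcommand{\poly}{\mathbf{Poly}}
\newcommand{\mfd}{\mathbf{Mfd}}
\newcommand{\euc}{\mathbf{Euc}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title{Classifying Compositional Dynamics\\ in Learning and Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

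\begin{document}
\maketitle

\begin{abstract}
We determine which dynamics can be computed compositionally. The syntax is Spivak's operad of smooth adaptive arrangements, with Euclidean parameter spaces. A semantics is a smooth operad functor into polynomial coalgebras that exchange $\ell$ rounds of messages per tick. Its \emph{bandwidth} is the number of reals that cross an $m$-dimensional interface in one round. We assume nothing about what the messages mean or how a box computes them.

The main result is a gap theorem. Either the bandwidth is $\Omega(m^2)$, or all closed systems evolve by one fixed explicit general linear method of depth $\ell$. This is a Runge--Kutta method with memory, whose stages evaluate the gradient, possibly at infinitely near points. Conversely, backpropagation makes each such method an operad functor of bandwidth $O(m)$. The quadratic threshold is sharp.

For one round we classify the dynamics at every finite bandwidth. Up to a linear term they are the finite linear combinations of connected graphs in the derivatives of the potential, and belief propagation computes them all. Gradient descent and symplectic Euler are characterized as the first-order and the symplectic second-order dynamics of least bandwidth that commute with translations.
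\end{abstract}

\tableofcontents

\section{Introduction}

Gradient descent and discrete Hamiltonian mechanics can both be run by a network of boxes, each knowing only its own part of the problem and exchanging a few numbers per wire. Spivak \cite{Spi26} made this precise by constructing an operad of \emph{adaptive arrangements} and two functors $\Phi_{\rm conf},\Phi_{\rm phase}$ from it to the 2-category $\pc$ of polynomial coalgebras. This continues a line of work showing that particular algorithms are functorial \cite{Ngo17,FST19,CGGWZ22,CLS24}.

Our goal is the converse. Does compositionality explain why these algorithms take the form they do, or are there quite different ones that compose equally well? We show that functoriality and a bound on communication force the linear state, the use of gradients, and the Runge--Kutta form of the update.

\subsection{Motivation for bandwidth}

The notion of an operad functor into $\pc$ does not mention derivatives. A box knows its own maps and potential completely, and may integrate them or solve equations with them. What constrains it is that the rest of the system reaches it only through messages. We therefore count the real numbers in those messages.

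Write $\beta(m)$ for the number that cross an interface $\rr^m$, in both directions together, during one round. Backpropagation sends a point forward and a covector backward, so it has $\beta(m)=2m$. The count does not depend on how many parameters lie behind the interface, because a functor assigns the interface a single polynomial.

Every semantics turns a closed system, that is, a Euclidean space $Q$ with a potential $U\colon Q\to\rr$, into a map $\Psi_U$ on states. We call the family $\Psi$ its \emph{law}. The law determines how each open system behaves in each closed context, and it forgets redundant messages. It is the object we classify.

\subsection{From functoriality to numerical methods}

The state space turns out to be $Q\otimes W$ for a fixed vector space $W$. A \emph{general linear law of depth $\ell$} has the form
\begin{equation}\label{eq.glm}
Y_k=c_kx+\sum_{j<k}a_{kj}\nabla U(Y_j)\quad(1\le k\le\ell),
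\qquad
\Psi_U(x)=Ax+\sum_{k=1}^{\ell}b_k\nabla U(Y_k).
\end{equation}
Each $Y_k$ is a finite batch of points of $Q$. Some may be infinitely near, as in forward-mode automatic differentiation. The linear maps $A,a_{kj},b_k,c_k$ are independent of $Q$, $U$ and $x$. Examples are gradient descent, constant-momentum methods, Verlet, and all explicit Runge--Kutta methods.

\begin{theorem*}[Proven as Theorem \ref{thm.gap}]
The laws of $\ell$-round semantics with $\liminf\beta(m)/m^2=0$ are exactly the general linear laws of depth $\ell$. Each is the law of a semantics with $\beta(m)=O(m)$.
\end{theorem*}

\begin{theorem*}[Proven as Theorem \ref{thm.graph}]
The laws of one-round semantics, of any finite bandwidth, are exactly the sums of a linear map and finitely many connected graph differentials of $U$.
\end{theorem*}

We also obtain the following.
\begin{itemize}
\item Multi-stage integrators give operad functors, as expected in \cite[\S4.3]{Spi26} (Proposition \ref{prop.construct}).
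\item Up to a scale factor, the laws of $\Phi_{\rm conf}$ and $\Phi_{\rm phase}$ are characterized by their bandwidth, state dimension, translation invariance and, for the second, symplecticity (Corollary \ref{cor.unique}).
\item New laws appear at bandwidth $O(m^2)$, so the gap cannot be widened (Section \ref{sec.sharp}).
\item Regularized Newton and proximal steps have no one-round semantics, and need quadratic bandwidth with any fixed number of rounds (Section \ref{sec.newton}).
\end{itemize}
The theorems concern deterministic smooth semantics with finite-dimensional states and messages (Definition \ref{def.semantics}). They describe the dynamics on Euclidean parameter spaces and make no claim about position-dependent responses.

\subsection{Relation to B-series and communication complexity}

The closest classification results are in numerical analysis. McLachlan, Modin, Munthe-Kaas and Verdier \cite{MMMV16} proved that B-series methods are the affine equivariant ones. Laurent and Munthe-Kaas \cite{LM23} proved that local, orthogonally equivariant methods expand in exotic aromatic B-series, which are indexed by graphs. Those theorems describe a formal Taylor expansion at the zero vector field, and their hypotheses include or imply locality. Ours give an exact finite formula for every potential, and locality is not assumed. In particular, they separate explicit Runge--Kutta methods from implicit and exponential ones, although all of these have B-series. The use of invariant theory and decoupling in Section \ref{sec.necessity} follows those papers.

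Lower bounds for smooth real-valued messages go back to Mount and Reiter \cite{MR74} and Abelson \cite{Abe80}; see also \cite{LT93}. Lemma \ref{lem.comm}(a) is a form of Abelson's rank bound, and part (b) is a linear analogue of pointer chasing \cite{NW93}. Corollary \ref{cor.unique} is in the spirit of Jordan's theorem that the competitive mechanism is the unique one with a smallest message space \cite{Jor82}. Section \ref{sec.bp} runs belief propagation \cite{Pea88} over a ring with nilpotents. The observation that belief propagation contains backpropagation appears in \cite{Eat22}.

\subsection{Plan of the paper}

Section \ref{sec.background} recalls arrangements, coalgebras and Weil algebras. Section \ref{sec.framework} defines semantics and derives the consequences of rotational symmetry. Section \ref{sec.gap} proves the gap theorem, and Section \ref{sec.one} proves the one-round classification. Section \ref{sec.apps} applies both to familiar algorithms.

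\section{Background}\label{sec.background}

This section sets up notation and recalls the source and target of our functors.

\subsection{Notational conventions}

Let $\euc$ be the groupoid of finite-dimensional real inner product spaces and linear isometries, monoidal under $\oplus$. For $v\in Q$ we write $q_v$ for the linear function $\ip{v,q}$ and $\partial_v$ for the directional derivative. For $x\in Q\otimes W$ we likewise write $x_v\in W$ for its contraction with $v$. A linear map out of $W$ acts on the second factor of $Q\otimes W$.

\subsection{Adaptive arrangements}

An \emph{interface} is a pair $M=\binom{M^-}{M^+}$ of manifolds. Interfaces are tensored componentwise, and $I$ denotes the unit. We abbreviate the output-only interface $\binom{1}{\rr^m}$ to $\rr^m$.

An \emph{arrangement} $f\colon M\to M'$ consists of a parameter space $Q\in\euc$ and smooth maps
\[
f^+\colon Q\times M^+\to M'^+,\qquad
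f^-\colon Q\times M^+\times M'^-\to M^-,\qquad
U\colon Q\times M^+\times M'^-\to\rr .
\]
Its composite with $g=(Q',g^+,g^-,U')$ has parameter space $Q'\oplus Q$. Putting $u'=f^+(q,u)$ and $o'=g^-(q',u',o)$, the three maps of the composite are
\begin{equation}\label{eq.compose}
g^+(q',u'),\qquad f^-(q,u,o'),\qquad U(q,u,o')+U'(q',u',o).
\end{equation}
Isometries of parameter spaces are the 2-cells. Taking $M$ to be a tensor product gives an operad $\arr_{\rm Euc}$. A \emph{system} is a $0$-ary arrangement, and an arrangement is \emph{closed} if its codomain is $I$.

The operad $\arr_{\rm Sm}\supset\arr_{\rm Euc}$ of \cite{Spi26} is defined in the same way, with the inner product replaced by any smooth family of linear maps $\sharp_q\colon Q^*\to Q$, called the response.

\subsection{Polynomial coalgebras with several rounds}

A polynomial $p=\sum_{b\in B}\yon^{E_b}$ has \emph{positions} $b\in B$ and \emph{directions} $E_b$. The category $\poly$ has a closed monoidal structure $(\yon,\otimes,[-,-])$. The duoidal map
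\[
(w_1\circ w_2)\otimes(w_1'\circ w_2')\to(w_1\otimes w_1')\circ(w_2\otimes w_2')
\]
makes the $\ell$-fold composite $w\mapsto w^{\circ\ell}$ lax symmetric monoidal \cite{NS25}. For each $\ell\ge1$, change of base therefore gives an operad $\pc_\ell$ with
\[
\pc_\ell(p_1,\dots,p_k;p')=[p_1\otimes\dots\otimes p_k,p']^{\circ\ell}\text{-}\mathbf{Coalg},
\]
and $\pc_1=\pc$.

Concretely, a morphism is a machine with a set of states. In each of $\ell$ rounds it receives positions of the $p_i$, emits a position of $p'$, receives a direction there, and returns directions to the $p_i$. Then it updates its state. Each action may depend on the state and on the messages received so far in the tick. Composite machines run their rounds in lockstep.

\subsection{Weil algebras}

A \emph{Weil algebra} is a finite-dimensional commutative local $\rr$-algebra with residue field $\rr$. We call a finite product of Weil algebras, possibly empty, a \emph{jet algebra}. If $R$ is a jet algebra, $Y\in Q\otimes R$ and $g\in C^\infty(Q)$, then $g(Y)\in R$ is defined in each factor by Taylor expansion about the real part of $Y$. For $R=\rr^s$ this is evaluation at $s$ points. For $R=\rr[\epsilon]/\epsilon^2$ we have $\nabla U(q+\epsilon v)=\nabla U(q)+\epsilon\nabla^2U(q)v$.

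\begin{lemma}\label{lem.weil}
Every finite-dimensional quotient algebra of $C^\infty(Q)$ is a jet algebra. Every algebra homomorphism $y$ from $C^\infty(Q)$ to a jet algebra is $g\mapsto g(Y)$, where $Y_v=y(q_v)$.
\end{lemma}

\begin{proof}
A finite-dimensional quotient is a product of local algebras. Its residue fields are not $\mathbb C$, because $1+g^2$ is always invertible. For the second claim, work in one local factor and let $a$ be the real part of $Y$. By Hadamard's lemma, $g$ is its Taylor polynomial at $a$ plus a remainder $\sum_{|\alpha|=n}(q-a)^\alpha g_\alpha$. For large $n$, the map $y$ kills the remainder.
\end{proof}

\section{Abstract framework for semantics}\label{sec.framework}

This section defines the functors to be classified and extracts what follows from symmetry alone.

\subsection{Semantics and their laws}

\begin{definition}[Semantics]\label{def.semantics}
An \emph{$\ell$-round semantics} is an operad functor $\Phi\colon\arr_{\rm Euc}\to\pc_\ell$ with $\Phi(I)\cong\yon$ and the following two properties.
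\begin{enumerate}
\item \emph{States belong to parameters.} There is a strong symmetric monoidal functor $\mathsf S\colon\euc\to\mfd$, with $\mathsf S(\rr)\neq\varnothing$ and $O(n)$ acting smoothly on $\mathsf S(\rr^n)$. An arrangement with parameter space $Q$ has state set $\mathsf S(Q)$. On state sets, the 2-cells and composition isomorphisms of $\Phi$ are those supplied by $\mathsf S$.
\item \emph{Messages are smooth.} Each $\Phi(\rr^m)$ is the polynomial of a submersion $E_m\to B_m$ of finite-dimensional manifolds: the positions are points of $B_m$ and the direction sets are the fibers. In any smooth finite-dimensional family of arrangements among these interfaces, each message and the update depend smoothly on the family parameter, the state, and the earlier messages.
\end{enumerate}
The \emph{bandwidth} of $\Phi$ is $\beta(m)=\dim E_m$.
\end{definition}

The condition $\Phi(I)\cong\yon$ says that closed systems run autonomously. Apart from smoothness and nonemptiness, the state functor is the one in the definition of an integrator in \cite[\S4.3]{Spi26}. Both $\Phi_{\rm conf}$ and $\Phi_{\rm phase}$ restrict to one-round semantics, with $E_m=T^*\rr^m$.

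\begin{lemma}[States are linear]\label{lem.states}
There is a finite-dimensional vector space $W$ and a monoidal natural diffeomorphism $\mathsf S(Q)\cong Q\otimes W$.
\end{lemma}

\begin{proof}
Put $X=\mathsf S(\rr)$. Then $O(n)$ acts on $X^n$, with permutation matrices permuting the factors and block-diagonal matrices acting blockwise. Let $\rho_\theta(a,b)=(a\cos\theta+b\sin\theta,\,b\cos\theta-a\sin\theta)$. The swap conjugates $\rho_\theta$ to $\rho_{-\theta}$. So its generator on $X^2$ has the form $(F(y)(x),-F(x)(y))$, where each $F(y)$ is a vector field on $X$.

The generators of the three coordinate rotations of $X^3$ satisfy $[Z_{23},Z_{12}]=Z_{13}$. The first component of this identity is
\begin{equation}\label{eq.dF}
dF_y\bigl(F(z)(y)\bigr)=F(z).
\end{equation}
Along an orbit $(x_\theta,y_\theta)$ we thus have $\frac{d}{d\theta}F(x_\theta)=F(y_\theta)$ and $\frac{d}{d\theta}F(y_\theta)=-F(x_\theta)$. Hence $F\times F$ intertwines the action of $\rho_\theta$ with the linear one.

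The image $W$ of $F$ is therefore closed under all the operations $a\cos\theta+b\sin\theta$, so it is a vector space. By \eqref{eq.dF}, $dF_y$ is left inverse to the evaluation map $W\to T_yX$. It follows that $W$ is finite-dimensional and $F\colon X\to W$ is a submersion.

Fix $o\in X$. The first component of $\rho_\theta(o,y)$ starts at $o$, solves $\dot x=(F(y)\cos\theta-F(o)\sin\theta)(x)$, and equals $y$ at $\theta=\pi/2$. So $F(y)$ determines $y$, and $F$ is a diffeomorphism. Finally, coordinate rotations and permutations generate $O(n)$ for $n\ge2$, and $O(1)\subset O(2)$. Thus every $F^n$ is equivariant.
\end{proof}

From now on $\mathsf S(Q)=Q\otimes W$ and $r=\dim W$. The case $r=0$ is trivial, so we assume $r\ge1$. The \emph{law} of $\Phi$ assigns to each closed system $(Q,U)$ the resulting map $\Psi_U\colon Q\otimes W\to Q\otimes W$. It is smooth in families of potentials, and it satisfies
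\begin{equation}\label{eq.axioms}
\Psi_{U\circ\rho}=\rho^{-1}\circ\Psi_U\circ\rho\quad(\rho\text{ an isometry}),
\qquad
\Psi_{U\oplus U'}=\Psi_U\times\Psi_{U'},
\end{equation}
where $(U\oplus U')(q,q')=U(q)+U'(q')$. The first identity, \emph{isotropy}, is functoriality on 2-cells. The second, \emph{decoupling}, comes from plugging two closed systems into the trivial arrangement $I,I\to I$.

Let $A\colon W\to W$ be $\Psi_0$ for $Q=\rr$. By \eqref{eq.axioms}, $A(x\cos\theta+y\sin\theta)=A(x)\cos\theta+A(y)\sin\theta$, so $A$ is linear.

\subsection{Probes}

We study a law by coupling extra coordinates weakly to a system and watching one of them move.

A \emph{base} is a triple $z=(Q,V,x)$ with $V\in C^\infty(Q)$ and $x\in Q\otimes W$. Bases have direct sums. Adjoin to $Q$ a Euclidean space $P$ with orthonormal basis $e_0,e_1,\dots$ and coordinates $p_0,p_1,\dots$, the \emph{probes}. Give $Q\oplus P$ the potential $V$ and the state $(x,0)$.

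An \emph{insertion} is a function on $Q\oplus P$ or an element of $(Q\oplus P)\otimes W$. Given insertions $G_1,\dots,G_k$, add each $t_iG_i$ to the potential or the state, as appropriate, and put
\[
\br{G_1,\dots,G_k}_z=\partial_{t_1}\cdots\partial_{t_k}\big|_{t=0}\;(\text{the $e_0$-component of the next state})\in W .
\]
This bracket is symmetric and multilinear. It obeys two rules.
\begin{description}
\item[Restriction.] If the insertions involve only $Q\oplus P$, then $\br{G_1,\dots,G_k}_{z\oplus z'}=\br{G_1,\dots,G_k}_z$, by decoupling. In particular, unused probes do not matter.
\item[Contraction.] Let the insertions be monomials in the probes with coefficients in $C^\infty(Q)$. Suppose that some probe occurs exactly twice, counting the choice of output component as an occurrence of $p_0$. Replace it by $N$ copies and choose a copy at each occurrence. If the choices agree, the bracket is unchanged. Otherwise it vanishes, as we see by reflecting one of the two copies.
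\end{description}
For $k\ge1$, $h=(h_1,\dots,h_k)\in C^\infty(Q)^k$ and $w\in W$, define
\begin{align*}
T_k^z(h)&=\br{h_1p_0p_1,\ \dots,\ h_{k-1}p_{k-2}p_{k-1},\ h_kp_{k-1}}_z,\\
C_k^z(h;w)&=\br{h_1p_0p_1,\ \dots,\ h_kp_{k-1}p_k,\ e_k\otimes w}_z .
\end{align*}
The first measures how a force travels down a chain of probes in one tick. The second does the same for a displacement.

\begin{lemma}[Rotation identities]\label{lem.rotation}
For every base $z=(Q,V,x)$ and every $v\in Q$,
\begin{equation}\label{eq.rot0}
\Psi_V(x)_v=Ax_v+T_1^z(\partial_vV).
\end{equation}
If moreover $\partial_vh_i=0$ for all $i$, then
\begin{equation}\label{eq.rotk}
T_k^z(h_1,\dots,h_{k-1},h_kq_v)=C_k^z(h;x_v)+T_{k+1}^z(h_1,\dots,h_k,\partial_vV).
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge0$ and $U=V+\sum_{i=1}^kt_ih_ip_{i-1}p_i$. The linear map $Z(q,p)=p_kv-q_ve_k$ is skew. Differentiate isotropy along $\exp(\theta Z)$ at the state $(x,0)$. This says that the derivative of $\Psi$ in the direction
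\[
p_k\,\partial_vV-t_kh_kq_vp_{k-1}\quad\text{(potential)},\qquad e_k\otimes x_v\quad\text{(state)}
\]
equals $-Z\Psi_U(x,0)$. The term containing $t_k$ is absent when $k=0$. The chain rule applies here because any smooth curve of potentials has the form $U+\theta G_\theta$, and so lies in the smooth family $U+sG_\theta$.

Take $e_0$-components. For $k=0$, that of $-Z\Psi_V(x,0)$ is $\Psi_V(x)_v$. Decoupling gives $\br{e_0\otimes x_v}_z=Ax_v$, which proves \eqref{eq.rot0}. For $k\ge1$, the $e_0$-component of $Z\Psi_U(x,0)$ is zero. Applying $\partial_{t_1}\cdots\partial_{t_k}$ at $t=0$ gives \eqref{eq.rotk}.
\end{proof}

Identity \eqref{eq.rot0} already produces the gradient. The work that remains is to identify the linear functional $T_1^z$ applied to it.

\section{Semantics of subquadratic bandwidth}\label{sec.gap}

This section proves the gap theorem. We first construct the semantics of a general linear law. We then prove two communication bounds and use them to recover the coefficients in \eqref{eq.glm} from an arbitrary semantics.

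\subsection{General linear laws}

\begin{definition}[General linear law]
A \emph{general linear law of depth $\ell$} is given by \eqref{eq.glm}, with $Y_k\in Q\otimes R_k$, for some jet algebras $R_1,\dots,R_\ell$ and linear maps
\[
A\colon W\to W,\qquad c_k\colon W\to R_k,\qquad a_{kj}\colon R_j\to R_k\ \ (j<k),\qquad b_k\colon R_k\to W .
\]
\end{definition}

When every $R_k$ is a power of $\rr$, these are Butcher's explicit general linear methods \cite{But66}, applied to $\nabla U$.

\begin{proposition}\label{prop.construct}
Every general linear law of depth $\ell$ is the law of an $\ell$-round semantics with $\beta(m)=2m\sum_k\dim R_k$. This semantics extends to all of $\arr_{\rm Sm}$.
\end{proposition}

\begin{proof}
We use the following case of Spivak's polynomial interpretation theorem \cite[\S4.2]{Spi26}. Let $\mathsf c\colon\mfd\to\poly$ be strong symmetric monoidal, and let $\alpha\colon\mathsf c(\rr)\to\yon$ be a monoid homomorphism. Put $\Phi(M)=\mathsf c(M^+)\otimes[\mathsf c(M^-),\yon]$. Then arrangements $f\colon M_1,\dots,M_k\to M'$ determine maps
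\[
\hat f\colon\mathsf c(Q)\to[\Phi(M_1)\otimes\dots\otimes\Phi(M_k),\Phi(M')],
\]
compatibly with identities, symmetries, 2-cells and composition of internal homs. On output-only interfaces, $\hat f$ is the transpose of $(\mathrm{id}\otimes\alpha)\circ\mathsf c(f^+,U)$.

Suppose each $\mathsf S(Q)$ carries a $\mathsf c(Q)^{\circ\ell}$-coalgebra, naturally in $Q$, and that the coalgebra for $Q\oplus Q'$ is the lockstep product of those for $Q$ and $Q'$. Define $\Phi(f)$ by pushing this coalgebra forward along $\hat f^{\circ\ell}$. The duoidal map is natural, so pushforward commutes with lockstep products. Hence the compatibility of $f\mapsto\hat f$ with composition passes to $\Phi$, which is an operad functor into $\pc_\ell$.

Now take $R=\prod_kR_k$. The Weil functor $T_RM=\mathrm{Hom}_{\rm alg}(C^\infty(M),R)$ preserves products \cite[\S35]{KMS93}. Let $\mathsf c(M)$ have positions $Y\in T_RM$ and directions $R\otimes_{C^\infty(M)}\Omega^1(M)$, where $C^\infty(M)$ acts on $R$ through $Y$. In charts, a smooth map acts forward by evaluation at $Y$ and backward by its transposed Jacobian evaluated at $Y$. Thus $\mathsf c$ is strong symmetric monoidal. Let $\alpha$ select the direction $1\otimes dt$. It is a homomorphism because $d(t+t')=dt+dt'$.

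Define the coalgebra on $Q\otimes W$ as follows. In round $k$ it emits the element of $Q\otimes R$ with $k$th component $Y_k$ and other components zero. It receives $\xi\in Q^*\otimes R$ and uses $\sharp_{Y_k}(\xi_k)$ in place of $\nabla U(Y_k)$ in \eqref{eq.glm}. This is natural in $Q$ and respects direct sums. In a closed Euclidean system $\xi_k=dU(Y_k)$, so the law is \eqref{eq.glm}. All messages are smooth, and $E_m=R^m\times R^m$.
\end{proof}

\subsection{Two communication bounds}

Consider two parties holding inputs in vector spaces. In each round of a \emph{protocol}, both send a vector of prescribed length. It is determined by the sender's inputs and the messages received in earlier rounds. At the end, the second party produces an output from its inputs and received messages.

The \emph{cost} is the total number of reals sent. The protocol is \emph{affine} if, once the received messages are fixed, each message is affine in each of the sender's inputs separately.

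\begin{lemma}\label{lem.comm}
Consider an affine protocol of cost $D$.
\begin{enumerate}
\item[(a)] If the parties hold $X$ and $Y$ respectively, and the output is a bilinear form $F(X,Y)$, then $D\ge\operatorname{rank}F$.
\item[(b)] Suppose that $a_0\in\rr^N$ and $a_1,\dots,a_\ell\in\rr^{N\times N}$ are held alternately, with $a_\ell$ held by the first party. If there are $\ell$ rounds and the output is $a_\ell\cdots a_1a_0$, then $D\ge N^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix the transcript of the inputs $(0,0)$. The $X$ for which the first party's replies to this transcript are unchanged form a subspace $\cK$. Define $\cK'$ similarly for $Y$. The two codimensions sum to at most $D$. By induction on the rounds, every pair in $\cK\times\cK'$ produces the fixed transcript. There $F(X,Y)=F(0,Y)=0$, so $\operatorname{rank}F\le D$.

(b) Suppose $D<N^2/4$. For $j=0,\dots,\ell$ we find values of $a_0,\dots,a_{j-1}$ and a subspace $\cK_j$ of values of $a_j$ with two properties. First, when all later inputs are zero, the first $j$ rounds are the same for all $a_j\in\cK_j$. Second, the space $H_j=\cK_ja_{j-1}\cdots a_0$ has dimension at least $N/2$. Start with $\cK_0=\rr^N$.

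For the inductive step, note that the holder of $a_{j+1}$ does not hold $a_j$. Given its other inputs and the common first $j$ rounds, its messages in rounds $1,\dots,j+1$ are affine in $a_{j+1}$. Let $\cK_{j+1}$ be the subspace on which they are the same as at $a_{j+1}=0$. It has codimension at most $D$, and it does not depend on $a_j\in\cK_j$.

Some $w\in H_j$ has $\dim\cK_{j+1}w\ge N/2$. Otherwise, take a basis $w_i$ of $H_j$. The functionals $a\mapsto\ip{u,aw_i}$ with $u\perp\cK_{j+1}w_i$ would span a space of dimension greater than $N^2/4$, and they all vanish on $\cK_{j+1}$. Fix $a_j\in\cK_j$ with $a_j\cdots a_0=w$. By induction on the rounds, the first $j+1$ rounds are now the same for all $a_{j+1}\in\cK_{j+1}$.

At $j=\ell$, the output is constant on $\cK_\ell$ although the product is not. This is a contradiction.
\end{proof}

A semantics yields affine protocols by differentiation. There are two ways to divide a closed system between the parties. In a \emph{nested} division, the first holds a system with interface $\rr^m$ and the second holds an arrangement $\rr^m\to I$. In a \emph{parallel} division, each holds a system with interface $\rr^m$, and these are plugged into a fixed closed arrangement with zero parameter space.

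\begin{lemma}\label{lem.linearize}
Fix a semantics, a division and initial states. Suppose that each party's arrangement is a smooth function of $t=(t_1,\dots,t_k)$ and of the products $t_ia_i$, where $a_i$ ranges over that party's inputs. Then $\partial_{t_1}\cdots\partial_{t_k}|_{t=0}$ of the second party's next state is the output of an affine protocol of cost at most $2^{k+1}\ell\beta(m)$. For a parallel division the protocol has $\ell$ rounds.
\end{lemma}

\begin{proof}
At $t=0$ nothing depends on the inputs. We may therefore fix product charts of $E_m\to B_m$ around the messages exchanged at $t=0$. In a nested division the parties take turns to send base and fiber coordinates. In a parallel division they exchange positions in each round, and both simulate the outer arrangement to find their directions. In either case each message is a smooth function of the sender's data and the received messages.

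Replace each message by its derivatives $\prod_{i\in J}\partial_{t_i}$ at $t=0$, for all nonempty $J\subseteq\{1,\dots,k\}$. By the chain rule, the sender can compute these from its inputs and the corresponding derivatives of the received messages. They are affine in $a_i$, since $t_i$ is differentiated at most once. The output is computed in the same way.
\end{proof}

\subsection{The stage algebras}

We now recover the algebras $R_k$, by a quotient construction like that of the minimal realization of an automaton. For a base $z$, let
\[
J_k^z=\{g\in C^\infty(Q)\mid T_k^z(h_1,\dots,h_{k-1},h_kg)=0\text{ for all }h\},
\qquad R_k^z=C^\infty(Q)/J_k^z .
\]
The set $J_k^z$ is an ideal, so $R_k^z$ is an algebra.

\begin{proposition}\label{prop.bounds}
Let $\Phi$ be an $\ell$-round semantics with $\liminf\beta(m)/m^2=0$. Then $T_{\ell+1}^z=0$ for all $z$, and $\sup_z\dim R_k^z<\infty$ for each $k$.
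\end{proposition}

\begin{proof}
Each division below uses at most $CN$ wires per interface, where $C$ depends only on $k$ or $\ell$. Choose a large $m$ with $\beta(m)/m^2$ small, put $N=\lfloor m/C\rfloor$, and set the unused wires to zero. Lemma \ref{lem.linearize} then gives a protocol of cost less than $N^2/4$. This choice of $N$ does not depend on $z$.

For the first claim, replace each of $p_0,\dots,p_\ell$ by a vector of $N$ probes. Consider the insertions
\[
h_i\ip{p_{i-1},X_ip_i}\quad(1\le i\le\ell),\qquad h_{\ell+1}\ip{p_\ell,X_{\ell+1}},
\]
where $X_1,\dots,X_\ell$ are matrices and $X_{\ell+1}$ is a vector. By contraction, the mixed derivative of the next state of $p_0$ is
\[
(X_1\cdots X_\ell X_{\ell+1})\otimes T^z_{\ell+1}(h).
\]
Use a parallel division in which the first party holds $z$ and the $p_i,X_i$ with $i$ odd, and the second holds those with $i$ even. Each outputs its probes and its vectors $u_i$, where $u_i=t_iX_ip_i$ for $1\le i\le\ell$ and $u_{\ell+1}=t_{\ell+1}X_{\ell+1}$. The first party also outputs the numbers $h_i(q)$. The outer potential is $\sum_ih_i\ip{p_{i-1},u_i}$. If $T^z_{\ell+1}(h)\ne0$, this contradicts Lemma \ref{lem.comm}(b).

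For the second claim, suppose that $\dim R_k^z\ge rN$. As $h$ varies and $\phi$ ranges over a basis of $W^*$, the functionals $g\mapsto\phi T_k^z(h_1,\dots,h_kg)$ have common kernel $J_k^z$. So for some $\phi$ there are $N$ independent ones. We can thus choose tuples $h^\alpha$ and functions $g_\gamma$ with
\[
\phi T_k^z(h_1^\alpha,\dots,h_k^\alpha g_\gamma)=\delta_{\alpha\gamma}\qquad(1\le\alpha,\gamma\le N).
\]
Take probes $p_i^\alpha$ for $1\le i<k$, put $p_0^\alpha=p_0$, and write $g=(g_1,\dots,g_N)$. For matrices $X$ and $Y$, consider
\[
G_i=\sum_\alpha h_i^\alpha p_{i-1}^\alpha p_i^\alpha\quad(i<k),
\qquad
G_k=\sum_\alpha h_k^\alpha p_{k-1}^\alpha\,(YXg)_\alpha .
\]
By contraction, $\phi\br{G_1,\dots,G_k}_z=\operatorname{tr}(YX)$, a bilinear form of rank $N^2$.

Use a nested division. The first party holds $z$ and $X$, and outputs all the $h_i^\alpha(q)$ together with $t_{k+1}Xg(q)$. The second holds the probes and $Y$. Using $t_kY$, it forms the potential $\sum_{i<k}t_iG_i+t_kt_{k+1}G_k$. The derivative in $t_1,\dots,t_{k+1}$ is the bracket above, contradicting Lemma \ref{lem.comm}(a). Hence $\dim R_k^z<rN$.
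\end{proof}

\subsection{The gap theorem}

\begin{theorem}[Gap theorem]\label{thm.gap}
For a family of maps $\Psi_U\colon Q\otimes W\to Q\otimes W$, the following are equivalent.
\begin{enumerate}
\item It is the law of an $\ell$-round semantics with $\liminf\beta(m)/m^2=0$.
\item It is a general linear law of depth $\ell$.
\item It is the law of an $\ell$-round semantics with $\beta(m)=O(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop.construct} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is clear. Assume (1). By Proposition \ref{prop.bounds}, some base $z_0=(Q_0,V_0,x_0)$ maximizes $\sum_{k\le\ell}\dim R_k^{z_0}$. Put $R_k=R_k^{z_0}$. These are jet algebras by Lemma \ref{lem.weil}, and $R_{\ell+1}=0$. We will read all the coefficients off $z_0$, by placing an arbitrary system next to it.

Let $z=(Q,U,x)$ be any base, and put $z'=z_0\oplus z$. By restriction, $J_k^{z'}\cap C^\infty(Q_0)\subseteq J_k^{z_0}$. So the image of $C^\infty(Q_0)$ in $R_k^{z'}$ surjects onto $R_k$. By maximality, that image is all of $R_k^{z'}$ and the surjection is an isomorphism. We obtain homomorphisms
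\[
C^\infty(Q)\to R_k^{z'}\cong R_k .
\]
By Lemma \ref{lem.weil}, they are given by evaluation at points $Y_k\in Q\otimes R_k$.

For $h\in C^\infty(Q_0)^k$, define linear maps $\tau_h\colon R_k\to W$ and $\sigma_h\colon R_{k+1}\to W$ on classes of functions $g\in C^\infty(Q_0)$ by
\[
\tau_h[g]=T_k^{z_0}(h_1,\dots,h_kg),\qquad
\sigma_h[g]=T_{k+1}^{z_0}(h_1,\dots,h_k,g).
\]
The same expressions for $z'$ depend only on the class of $g$ in $R_k^{z'}$, respectively $R_{k+1}^{z'}$. Every such class has a representative in $C^\infty(Q_0)$. So by restriction they are again given by $\tau_h$ and $\sigma_h$.

For $v\in Q$ we have $\partial_vh_i=0$ and $\partial_vV_0=0$. Identity \eqref{eq.rotk} for $z'$ therefore reads
\begin{equation}\label{eq.stage}
\tau_h\bigl((Y_k)_v\bigr)=C_k^{z_0}(h;x_v)+\sigma_h\bigl(\partial_vU(Y_{k+1})\bigr).
\end{equation}
By the definition of $J_k^{z_0}$, the maps $\tau_h$ are jointly injective. Choose finitely many that are already jointly injective, and a linear left inverse of the map they form. Applying it to \eqref{eq.stage} gives
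\[
Y_k=c_kx+a_k\nabla U(Y_{k+1})\qquad(1\le k\le\ell),
\]
where $c_k\colon W\to R_k$ and $a_k\colon R_{k+1}\to R_k$ are linear and independent of $z$. Note that $a_\ell=0$.

Similarly, \eqref{eq.rot0} for $z'$ and decoupling give $\Psi_U(x)=Ax+b\nabla U(Y_1)$, where $b[g]=T_1^{z_0}(g)$. Numbering the stages in reverse yields \eqref{eq.glm}.
\end{proof}

\section{Semantics with one round}\label{sec.one}

This section treats functors into $\pc$ itself, with no bound on the growth of $\beta$.

\subsection{Graph laws}

Fix a basis of $W$, so that a state is a tuple $x=(x^1,\dots,x^r)$ of vectors in $Q$. A \emph{graph} $\Gamma$ has vertices $0,\dots,k$, with $0$ as root, and a label $c_a\in W^*$ at each vertex $a$. It has a finite multiset of edges $\{a,b\}$, loops allowed, and a finite multiset of legs $(a,j)$ with $1\le j\le r$. Define
\[
\Gamma^x(g_0,\dots,g_k)=
\prod_{\{a,b\}}\ip{\nabla_a,\nabla_b}\prod_{(a,j)}\ip{x^j,\nabla_a}\;
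g_0(q_0)\cdots g_k(q_k)\Big|_{q_a=c_ax},
\]
where $\nabla_a$ is the gradient in $q_a\in Q$. The \emph{weight} of $\Gamma$ is the number of legs plus twice the number of edges.

\begin{definition}[Graph law]
A \emph{graph law} has the form
\begin{equation}\label{eq.graph}
\Psi_U(x)_v=Ax_v+\sum_\Gamma\Gamma^x(\partial_vU,U,\dots,U)\,w_\Gamma ,
\end{equation}
where $A\colon W\to W$ is linear, $w_\Gamma\in W$, and the sum runs over finitely many connected graphs.
\end{definition}

For $r=1$ and all labels equal to $1$, a single vertex gives $\nabla U$, an edge gives $\nabla^2U\,\nabla U$, and a loop gives $\nabla\Delta U$.

\begin{theorem}[One-round classification]\label{thm.graph}
The laws of one-round semantics are exactly the graph laws. A graph law whose graphs have weight at most $d$, where $d\ge1$, has a one-round semantics with $\beta(m)=O(m^d)$.
\end{theorem}

\subsection{From finite bandwidth to graphs}\label{sec.necessity}

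\begin{lemma}\label{lem.oneway}
Fix a one-round semantics, and a smooth family of systems with interface $\rr^m$, indexed by $\rr^N$ and in a fixed state. Suppose any two members are distinguished by the next state of some outer arrangement $\rr^m\to I$. Then $N\le\dim B_m$.
\end{lemma}

\begin{proof}
The outer arrangement sees only the position emitted by the system. So the smooth map $\rr^N\to B_m$ giving that position is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.graph}, necessity]
By \eqref{eq.rot0}, it suffices to write $T_1^{(Q,V,x)}(g)$ as a fixed finite combination of the $\Gamma^x(g,V,\dots,V)$ with $\Gamma$ connected.

\emph{Step 1: polynomiality.}
Let $\mathcal S\subseteq C^\infty(\rr,W)$ consist of the functions $\lambda\mapsto T_1^{(Q,\lambda V,x)}(g)$, for all $Q,V,x,g$. By restriction, finitely many such functions can be realized with the same $(Q,V,x)$, namely a direct sum. So $\mathcal S$ is a vector space.

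Suppose $g_1,\dots,g_N$ give independent elements of $\mathcal S$. Consider the systems with zero potential and output $(u_1,u_2)=(V,\sum_is_ig_i)$, for $s\in\rr^N$. They are distinguished by the outer arrangements with parameter $p_0$ and potential $\lambda u_1+tp_0u_2$. Lemma \ref{lem.oneway} gives $\dim\mathcal S\le\dim B_2$.

Rescaling $V$ shows that $\mathcal S$ is invariant under dilations of $\lambda$, and hence under $\lambda\partial_\lambda$. So there is a nonzero polynomial $\chi$ with $\chi(\lambda\partial_\lambda)F=0$ for all $F\in\mathcal S$. The $n$th Taylor coefficient of $F$ at $0$ then vanishes unless $\chi(n)=0$. Subtracting these finitely many terms leaves a solution that is flat at $0$. On each half-line it is an exponential polynomial in $\log|\lambda|$, so flatness forces it to vanish.

Thus $\mathcal S$ consists of polynomials of degree at most some $k_0$, and
\[
T_1^{(Q,V,x)}(g)=\sum_{k\le k_0}\frac1{k!}\,\Theta_k^x(g,V,\dots,V),
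\qquad
\Theta_k^x(g_0,\dots,g_k)=\br{g_0p_0,g_1,\dots,g_k}_{(Q,0,x)} .
\]

\emph{Step 2: locality.}
Fix $k$, $Q$, $x$ and a slot $i$. Let $J_i$ be the ideal of functions $a$ such that $\Theta_k^x(\dots,ag_i,\dots)=0$ for all $g_0,\dots,g_k$. Suppose that $a_1,\dots,a_N$ are independent modulo $J_i$, and consider the systems with zero potential and output $(q,\sum_\alpha s_\alpha a_\alpha(q))$. An outer arrangement can form arbitrary insertions from $q$ and multiply the $i$th by the last wire. So these systems are distinguished, and $N\le\dim B_{\dim Q+1}$.

Hence $\bigcap_iJ_i$ has finite codimension. By Lemma \ref{lem.weil}, it contains all functions that vanish to some fixed order on some finite set. It follows that
\begin{equation}\label{eq.local}
\Theta_k^x(g_0,\dots,g_k)=\sum_{y\in Q^{k+1}}P_y(\nabla_0,\dots,\nabla_k)\,g_0(q_0)\cdots g_k(q_k)\big|_{q=y},
\end{equation}
for unique $W$-valued polynomials $P_y$, only finitely many of which are nonzero.

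\emph{Step 3: invariant theory.}
Call $(Q,x)$ a \emph{frame} if $Q=\rr^r\oplus\rr^N$ with $N\ge k+2$, and the $x^j$ are a common positive multiple of the standard basis of $\rr^r$. For a frame, \eqref{eq.local} is invariant under $O(N)$. The only finite orbit of $O(N)$ on $\rr^N$ is $\{0\}$. So each $y$ that occurs is $(c_0x,\dots,c_kx)$ for unique $c_a\in W^*$, and each $P_y$ is invariant.

By the fundamental theorems for the orthogonal group \cite{Wey46}, the polynomial invariants of $k+1$ vectors in $\rr^N$ are freely generated by their inner products. Hence $P_y$ is a unique polynomial in the $\ip{x^j,\nabla_a}$ and the $\ip{\nabla_a,\nabla_b}$. In other words, at a frame the functionals $\Gamma^x$ are independent and $\Theta_k^x$ is a finite combination of them.

Both $\Theta_k$ and each $\Gamma$ are compatible with orthogonal projections $\pi$. That is, their value at $x$ on functions $g_a\circ\pi$ equals their value at $\pi x$ on the $g_a$. For $\Theta_k$ this is restriction.

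Up to isometry, any $(Q',x')$ is a projection of every frame of large enough scale $s$ and dimension. Indeed, we may adjoin vectors $x''$ in an orthogonal summand whose Gram matrix is $s^2\,\mathrm{Id}-\operatorname{Gram}(x')$. Choose a frame that projects both to $(Q',x')$ and to one fixed reference frame. By uniqueness at the reference frame, the combination found there is valid at $(Q',x')$.

\emph{Step 4: connectedness.}
Split the vertices into two nonempty classes, and let $(Q,x)$ be a direct sum of two frames. Let $g_a$ depend only on the first or the second summand, according to the class of $a$. By decoupling, the insertions in the class without the root do not affect $p_0$. So $\Theta_k^x(g_0,\dots,g_k)=0$.

A graph with an edge between the classes contributes zero. The other graphs contribute products of graph functionals at the two frames, and these products are independent. Their coefficients must therefore vanish. Since the splitting was arbitrary, only connected graphs occur.
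\end{proof}

\subsection{From graphs to belief propagation}\label{sec.bp}

For the converse, we give the parameters an infinitesimal Gaussian prior and weight it by the exponential of the potential. The expansion of a normalized expectation then contains the required graphs, and belief propagation computes such expectations in one round.

\begin{proof}[Proof of Theorem \ref{thm.graph}, sufficiency]
Fix a law \eqref{eq.graph}, and let $K$ be the disjoint union of the vertex sets of its graphs. Take variables $\lambda_a$, $\epsilon_{aj}$ and $t_{ab}=t_{ba}$, for $a,b\in K$ and $1\le j\le r$, of weights $0$, $1$ and $2$ respectively. Let $\Lambda=\bigoplus_n\Lambda_n$ be the polynomial algebra on them, modulo all $\lambda_a^2$ and all monomials of weight greater than $d$. It is a Weil algebra, graded by weight. Write $\mathfrak m$ for its maximal ideal.

A state $x$ determines a $\Lambda$-valued distribution on $Q^K$,
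\[
\gamma_x(G)=\exp\Bigl(\sum_{a,j}\epsilon_{aj}\ip{x^j,\nabla_a}+\sum_{\{a,b\}}t_{ab}\ip{\nabla_a,\nabla_b}\Bigr)G\,\Big|_{q_a=c_ax}.
\]
Its part of weight $n$ has order at most $n$. It is natural in isometries, and $\gamma_{(x,x')}=\gamma_x\otimes\gamma_{x'}$.

\emph{Beliefs.}
For an interface $M$ and a point $y\in(M^+)^K$, let $\mathcal D_y^n$ be the space of distributions supported at $y$ of order at most $n$. Define the $\Lambda$-module
\[
\cF_y=\bigoplus_n\Lambda_n\otimes\mathcal D_y^n\otimes C^\infty\bigl((M^-)^K\bigr).
\]
A \emph{belief} on $M$ is a point $y$ together with an element $\mu\in\cF_y$ that reduces to $\delta_y\otimes1$ under $\Lambda\to\rr$.

Let $f\colon M\to M'$ be an arrangement, and let $\gamma$ and $\delta$ be point-supported distributions on $Q^K$ and $(M^+)^K$. For $\varphi\in C^\infty((M^-)^K)$, $G\in C^\infty((M'^+)^K)$ and $o\in(M'^-)^K$, put
\[
f_*(\gamma;\delta\otimes\varphi)(G)(o)=(\gamma\otimes\delta)\bigl[(G\circ f^+)\,H(-,o)\bigr],
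\]
where
\[
H(q,u,o)=\varphi\bigl(f^-(q,u,o)\bigr)\exp\sum_a\lambda_aU(q_a,u_a,o_a).
\]
Here $f^\pm$ act separately on each of the $K$ copies. Extend $\Lambda$-linearly, and treat several inner boxes by tensoring their arguments. Orders and weights both add, so $f_*(\gamma_x;-)$ sends beliefs to a belief.

This operation respects identities and tensor products, and
\begin{equation}\label{eq.fubini}
(g\circ f)_*(\gamma'\otimes\gamma;\mu)=g_*\bigl(\gamma';f_*(\gamma;\mu)\bigr).
\end{equation}
To check this, replace $H$ by its Taylor polynomial in $(q,u)$, of degree at least the order of $\gamma\otimes\delta$. The distribution kills the remainder, even after $o$ is replaced by a function of $(q,u)$. Now $H$ is a finite sum of products of a function of $(q,u)$ and a function of $o$. For such a product, \eqref{eq.fubini} follows directly from \eqref{eq.compose}.

\emph{Variations of beliefs.}
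For a belief $\mu$ at $y$, consider the real vector space
\[
\cF(\mu)=\cF_y+\{\mu\circ\xi\mid\xi\text{ a vector field on }(M^+)^K\}.
\]
Let $\nu=f_*(\gamma_x;\mu_1,\dots,\mu_k)$, supported at $y'$. We claim that precomposing any one of $\gamma_x,\mu_1,\dots,\mu_k$ with a vector field $\xi$ turns $\nu$ into an element of $\cF(\nu)$.

Choose a vector field $\xi'$ whose value at $y'$ is the image under $df^+$ of the value of $\xi$ at the support point. In local coordinates,
\[
\xi\bigl((G\circ f^+)H\bigr)=\bigl((\xi'G)\circ f^+\bigr)H+(G\circ f^+)\,\xi H+\sum_j\eta_j\,\bigl((\partial_jG)\circ f^+\bigr)H,
\]
where each $\eta_j$ vanishes at the support point. The first term yields $\nu\circ\xi'$. The others do not raise the order in $G$, so they yield elements of $\cF_{y'}$. This proves the claim.

\emph{The functor on objects.}
A \emph{context} for $\mu$ is an $\rr$-linear map $L\colon\cF(\mu)\to\Lambda$ that is $\Lambda$-linear on $\cF_y$ and has $L(\mu)=1$. The group $1+\mathfrak m$ acts by $(\mu,L)\mapsto(s\mu,L(s^{-1}-))$. Let the positions of $\Phi(M)$ be the orbits of beliefs, and let the directions at a position be the orbits of pairs $(\mu,L)$ lying over it. For $M=I$ we have $\cF(\mu)=\Lambda$, so $\Phi(I)\cong\yon$.

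For $M=\rr^m$, each orbit contains exactly one belief with $\mu(1)=1$. Translation identifies all the $\cF_y$, so the positions form an affine space of dimension $O(m^d)$. Moreover $\cF(\mu)$ is the direct sum of $\cF_y$ and the space of $\mu\circ\xi$ with $\xi$ constant. Indeed, fields vanishing at $y$ do not raise order, and directness is seen modulo $\mathfrak m$. Evaluation at $\mu$ maps $\mathrm{Hom}_\Lambda(\cF_y,\Lambda)$ onto $\Lambda$, as the multiples of $\mu'\mapsto\mu'(1)$ show. So the contexts form an affine bundle, of total dimension $O(m^d)$.

\emph{The functor on morphisms.}
In state $x$, the machine $\Phi(f)$ receives $\mu_1,\dots,\mu_k$ and emits $\nu=f_*(\gamma_x;\mu_1,\dots,\mu_k)$. It then receives a context $L$ for $\nu$, and returns to the $i$th box the context
\[
L_i=L\circ f_*(\gamma_x;\mu_1,\dots,-,\dots,\mu_k).
\]
Its next state $x'$ is given by
\begin{equation}\label{eq.bpupdate}
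x'_v=Ax_v+\sum_\Gamma n_\Gamma\,\operatorname{coeff}_\Gamma\Bigl(L\,f_*(\gamma_x\circ\partial_{\Gamma,v};\mu_1,\dots,\mu_k)\Bigr)\,w_\Gamma .
\end{equation}
Here $\partial_{\Gamma,v}$ is $\partial_v$ in the copy of $Q$ indexed by the root of $\Gamma$. The functional $\operatorname{coeff}_\Gamma$ extracts the coefficient of the monomial $\prod\lambda_a\prod t_{ab}\prod\epsilon_{aj}$ that lists the vertices, edges and legs of $\Gamma$. The number $n_\Gamma$ is the product of the factorials of the exponents of this monomial.

These formulas make sense by the claim above, and they do not depend on orbit representatives. They involve only finitely many derivatives of the data and division by units of $\Lambda$, so they are smooth in families. They visibly respect identities, permutations and isometries.

By \eqref{eq.fubini}, a composite arrangement emits and returns the same messages as the composite of the machines. The updates agree too. Formula \eqref{eq.bpupdate} is linear in $v$, so we may take $v$ in the parameter space of one constituent. Then only that constituent's factor of $\gamma_x$ is differentiated. By \eqref{eq.fubini}, the result is its own update, computed with the context it receives. So $\Phi$ is a semantics.

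\emph{The law.}
For a closed system, $L$ is division by $Z=\gamma_x(e^{\sum\lambda_aU(q_a)})$. So \eqref{eq.bpupdate} takes a coefficient of
\[
Z^{-1}\,\gamma_x\bigl(\partial_{\Gamma,v}\,e^{\sum\lambda_aU(q_a)}\bigr).
\]
In the second factor and in $Z-1$, each monomial that occurs lists a nonempty graph on the vertices $a$ for which it contains $\lambda_a$. Since $\lambda_a^2=0$, a nonzero product of two or more such monomials lists a disconnected graph. As $\Gamma$ is connected, only the constant term of $Z^{-1}$ contributes. The coefficient is therefore $\Gamma^x(\partial_vU,U,\dots,U)/n_\Gamma$, and the law is \eqref{eq.graph}.
\end{proof}

\section{Applications}\label{sec.apps}

This section locates several familiar algorithms in the classification.

\subsection{Gradient descent and symplectic Euler}

Say that a law \emph{commutes with translations} if there is an $e\in W$ such that
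\[
\Psi_{U(\cdot-a)}(x+a\otimes e)=\Psi_U(x)+a\otimes e\qquad\text{for all }a\in Q .
\]

\begin{corollary}[Uniqueness]\label{cor.unique}
Let $\Phi$ be a one-round semantics that communicates no more than backpropagation does: $\dim B_m\le m$ and $\beta(m)\le2m$. Then
\[
\Psi_U(x)=Ax+\nabla U(cx)\otimes b
\]
for some $b\in W$ and $c\in W^*$. Suppose also that $\Psi$ depends on $U$ and commutes with translations.
\begin{enumerate}
\item If $r=1$, then in a suitable basis of $W$ the law is $q\mapsto q-\eta\nabla U(q)$ for a constant $\eta$.
\item If $r=2$ and every $\Psi_U$ with $Q=\rr$ is symplectic, then in a suitable basis the law is
\[
(q,\xi)\mapsto\bigl(q+\eta\xi,\ \xi-\nabla U(q+\eta\xi)\bigr)
\]
for a constant $\eta$.
\end{enumerate}
These are the laws of $\Phi_{\rm conf}$ and $\Phi_{\rm phase}$, with the response multiplied by $\eta$.
\end{corollary}

\begin{proof}
Fix a base $z$ with $\dim Q=n$. Give it the outputs $(q,g_1(q),\dots,g_N(q))$, where each $g_j$ ranges over a complement of $J_1^z$. The outer potentials $tp_0h(q)g_j$ distinguish these systems. By Lemma \ref{lem.oneway}, $N\dim R_1^z\le n+N$ for all $N$, so $\dim R_1^z\le1$. The proof of Theorem \ref{thm.gap} now gives the first formula.

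Dependence on $U$ means $b\ne0$. Commutation with translations then gives $Ae=e$ and $c(e)=1$. This proves (1).

In case (2), $\det(A+\lambda\,bc)=1$ for all $\lambda$, so $\det A=1$ and $c(A^{-1}b)=0$. Since $c(A^{-1}e)=1$, the vectors $e,-b$ form a basis. In it, $A=\left(\begin{smallmatrix}1&\eta\\0&1\end{smallmatrix}\right)$ for some $\eta$, and the two conditions on $c$ give $c=(1,\eta)$.
\end{proof}

\subsection{The quadratic threshold}\label{sec.sharp}

The law $q\mapsto q+\nabla\Delta U(q)$ comes from a graph of weight $2$. By Theorem \ref{thm.graph}, it has a one-round semantics of bandwidth $O(m^2)$. Repeating the exchange $\ell$ times and using only the last gives an $\ell$-round semantics with the same law and bandwidth.

It is not a general linear law. For $U(q)=q^3$, every law \eqref{eq.glm} fixes the state $0$, whereas this one sends it to $6$. So for every $\ell$ the least bandwidth of this law has order exactly $m^2$, and Theorem \ref{thm.gap} is sharp.

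\subsection{Newton's method and implicit steps}\label{sec.newton}

On $U(q)=\lambda q^2/2$, every general linear law and every graph law is polynomial in $\lambda$. Compare the regularized Newton step $q\mapsto q-(1+H^2)^{-1}H\nabla U$, where $H=\nabla^2U$, the proximal step, and the time-one gradient flow. For $\lambda>0$ they multiply $q$ by
\[
(1+\lambda^2)^{-1},\qquad(1+\lambda)^{-1},\qquad e^{-\lambda}
\]
respectively. A law that agrees with one of them on these potentials therefore has no one-round semantics. Any semantics for it with more rounds has bandwidth $\Omega(m^2)$.

This is consistent with the treatment of Newton's method in \cite[\S7.1]{Spi26}. There the inverse Hessian of the whole closed system is supplied as its response. Our bound concerns the cost of assembling such a step from parts.

\subsection{Runge--Kutta and Taylor methods}

The explicit midpoint rule $q\mapsto q-\nabla U(q-\frac12\nabla U(q))$ has a two-round semantics of linear bandwidth. For $U=\lambda e^q$ it sends $0$ to $-\lambda e^{-\lambda/2}$, which is not polynomial in $\lambda$. So it has no one-round semantics of any finite bandwidth, and the extra rounds proposed in \cite[\S4.3]{Spi26} are necessary for it.

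High order alone does not need extra rounds. The Taylor method of any order for $\dot q=\xi$, $\dot\xi=-\nabla U(q)$ is a graph law, whose graphs are trees with momentum legs. It is therefore the law of an operad functor into $\pc$ itself.

\section*{Conclusion}

On Euclidean parameter spaces, a semantics of subquadratic bandwidth can only run an explicit general linear method on the gradient, and backpropagation realizes every such method. With one round and arbitrary finite bandwidth, the possible laws are the graph laws, and belief propagation realizes them all.

Some familiar optimizers fall outside the hypotheses. Line search and conjugate gradients use global scalars, which violates decoupling. Adam singles out coordinates, which violates isotropy. It would be valuable to classify semantics over the smaller groupoid of signed permutations suggested in \cite[\S6.4]{Spi26}, where Lemma \ref{lem.rotation} is unavailable. We also leave open position-dependent responses, stochastic semantics, and several rounds with quadratic or larger bandwidth.

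\end{document}
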